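\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\title{Sharp Thresholds and Optimal Rates for Learning\\ Sparse Latent Position Network Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spencer and Shalizi introduced projective latent position network models on $\R^d$ with $n$ nodes and order $n^{2-p}$ edges, $0\le p\le 1$. For one heavy-tailed family of link functions, they proved that the positions are learnable in part of the range $p<1/2$. We find the exact range, and the optimal error up to constants, for a class of smooth links that includes the polynomial, Gaussian and logistic ones. Positions are learnable if and only if $p<1$ when $d\ge2$, and if and only if $p<2/3$ when $d=1$. Squared distances are learnable if and only if $p<d/(d+2)$, and link probabilities if and only if $p<1$. The upper bounds hold for every evenly spread configuration in an unknown convex domain, and for analytic links they extend to polylogarithmic average degree. We also sharpen the general guarantee for maximum likelihood, which settles the learnability of the original logistic distance model.
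\end{abstract}

\section{Introduction}

A network records which pairs of entities interact, and nearby entities tend to interact more often than distant ones. The latent position model (LPM) of Hoff, Raftery and Handcock \cite{HRH} turns this tendency into a probability model. Nodes occupy unobserved points of a Euclidean space, and edges appear independently with probabilities that decay with distance. Fitting the model produces a map of the network.

If the positions are drawn from a fixed distribution, the graph is dense. Spencer and Shalizi \cite{SS} obtained sparse graphs by watching a Poisson process through a growing window. Their \emph{rectangular LPM} is projective, and a parameter $p\in[0,1]$ sets its number of edges to order $n^{2-p}$. They gave sufficient conditions for consistent estimation, or \emph{learnability}, of the positions, the squared distances and the link probabilities. These conditions never reach $p=1/2$. In the plane they give the positions only for $p<1/6$, and for $p>0$ they do not give the positions under any of the usual light-tailed links. Three questions remain.
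\begin{enumerate}
\item How sparse can the graph be before each target stops being learnable?
\item What is the smallest achievable error?
\item Does the answer depend on the tail of the link function?
\end{enumerate}

We answer all three for smooth links. The answer does not depend on the tail. In dimension at least two, the optimal mean squared error of the positions has the order of the reciprocal of the average degree, for every $p<1$. On the line, errors accumulate across the window and create a threshold at $p=2/3$.

Section~\ref{sec:bg} recalls the models, and Section~\ref{sec:est} outlines a new estimator. Section~\ref{sec:learn} reviews earlier work and states the results. Section~\ref{sec:rem} compares them with those of \cite{SS} and lists their limitations. The proofs are in Appendix~\ref{app}.

\section{BACKGROUND}\label{sec:bg}

\subsection{Latent Position Network Models}

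A \emph{configuration} is a list $z=(z_1,\dots,z_n)$ of points of $\R^d$, with $d$ fixed. We write $z_{ij}=z_i-z_j$, $|\cdot|$ for the Euclidean norm, and $B(x,r)$ for a closed ball. Given a known link function $K$, put
\[
D^z_{ij}=|z_{ij}|^2,\qquad P^z_{ij}=K(|z_{ij}|).
\]
Conditional on the true configuration $Z$, the dyads $Y_{ij}=Y_{ji}$, $i<j$, are independent Bernoulli variables with means $P^Z_{ij}$. We set $Y_{ii}=0$. Only $Y$ is observed.

We call a continuous $K:[0,\infty)\to(0,1)$ \emph{admissible} if it is infinitely differentiable with $K'<0$ on $(0,\infty)$, and
\begin{equation}\label{adm}
\int_0^\infty r^{d-1}K(r)\,dr<\infty,\qquad
\sup_{r>0}\,(1+r)^{d+1}|K'(r)|<\infty,\qquad
\int_0^\infty (1+r)^{d+1}\frac{K'(r)^2}{K(r)}\,dr<\infty .
\end{equation}
The first condition is part of the model in \cite{SS}. The third asks for finite Fisher information, and is used only for lower bounds. All four families of links tabulated in \cite{SS} are admissible and real analytic on $(0,\infty)$:
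\begin{equation}\label{links}
(a+r^2)^{-q}\ \ (a>1,\ q>d/2),\qquad \tau e^{-r^2}\ \ (0<\tau<1),\qquad \frac1{1+e^{r^2}},\qquad \frac1{1+e^{r-b}}\ \ (b\in\R).
\end{equation}
The last is the logistic link of \cite{HRH}.

\subsection{Rectangular Latent Position Model}

Fix $p\in[0,1]$. Take a unit-rate Poisson process on $\R^d\times\R_+$ and the windows
\[
H(t)=[-t^{p/d},t^{p/d}]^d\times[0,2^{-d}t^{1-p}],
\]
which have volume $t$. Node $i$ is the $i$th point to enter the window. We write $t_i$ for its arrival time and $Z_i$ for its first $d$ coordinates. The first $n$ nodes occupy a cube whose side has order $L=n^{p/d}$, and their average degree has order $\rho=n/L^d=n^{1-p}$.

\section{NEW ESTIMATOR}\label{sec:est}

\subsection{Spread Configurations}

The estimator needs only that the positions fill a convex region evenly. Let $L\ge1$ be arbitrary, fix $\kappa\ge1$, and put
\[
\rho=n/L^d,\qquad h=\rho^{-1/(4d)}.
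\]
A \emph{domain} is a compact convex set $\Omega$ with $B(0,L/\kappa)\subset\Omega\subset B(0,\kappa L)$. A set of nodes is \emph{spread at density $\sigma$} in $\Omega$ if its positions lie in $\Omega$ and every ball $B(x,h)$ with $x\in\Omega$ contains between $\sigma h^d/\kappa$ and $\kappa\sigma h^d$ of them. Let $\mathcal Z(n,L,\kappa)$ be the class of configurations that are spread at density $\rho$ in some domain.

\subsection{Outline of the Construction}

Edges mostly carry information about short distances. If all short distances are overestimated by a factor $1+\delta$, the reconstructed positions move by about $\delta L$. When $p$ is near one, $L$ is a high power of $\rho$, so even a bias of order $1/\rho$ is far too large. We therefore remove bias to high order. The dyads are split into disjoint batches and used in three steps.

\begin{itemize}
\item \emph{Pilot.} One batch gives a configuration $z$ whose short distances are roughly correct. After an isometry, the error $u=Z-z$ varies slowly from node to node, although it may be large.
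\item \emph{Linear inversion.} To first order, a dyad measures $\langle z_{ij},u_{ij}\rangle$. For each remaining batch we build a linear map that recovers $u$ from these quantities. Its coefficients decay like distance to the power $1-d$.
\item \emph{Bias removal.} Taylor expansion now expresses $u$ as an estimable term plus products of copies of $u$. We substitute this identity into itself repeatedly, with a new batch each time. Each resulting product has independent factors, so its expectation can be computed exactly.
\end{itemize}

\section{LEARNABILITY}\label{sec:learn}

\subsection{Preliminaries}

We use the three losses of \cite{SS}:
\[
\ell_Z(z,Z)=\min_g\frac1n\sum_i|z_i-gZ_i|^2,\qquad
\ell_D(z,Z)=\frac{\|D^z-D^Z\|_F^2}{n^2},\qquad
\ell_P(z,Z)=\frac{\|P^z-P^Z\|_F^2}{e(n)}.
\]
Here $g$ ranges over the isometries of $\R^d$, and $e(n)$ is the order of the expected number of edges. For a rectangular LPM, $e(n)=n^{2-p}$. A target is \emph{learnable} if the corresponding loss of some estimator $\hat Z(Y)$ tends to zero in probability.

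\subsection{Related Work on Learnability}

The closest results are Theorem 3 and Corollary 1 of \cite{SS}, which we compare with ours in Section~\ref{sec:rem}. We know of no later improvement for rectangular LPMs. Shalizi and Asta \cite{SA} prove consistency of maximum likelihood under bounds on the logit of the link. Entrywise rates and limit distributions are available for inner-product models \cite{LWCXZ,TSH}.

On a fixed latent space, Giraud, Issartel and Verzelen \cite{GIV} obtain the optimal maximum error $\sqrt{\log n/n}$ on the circle. Huang, Jiradilok and Mossel recover distances on manifolds with error $n^{-2/(d+5)}$, up to logarithms, in the dense case \cite{HJM1}, and also treat metric measure spaces \cite{HJM2}. These works allow more general links or geometries than we do. Where they allow sparsity, it comes from thinning all edges and not from a growing window.

Dani, D\'iaz, Hayes and Moore \cite{DDHM} do treat a growing window, for threshold links and in polynomial time. In our units, their planar error bound tends to zero when $p<4/7$. Javanmard and Montanari \cite{JM} study localization from noisy measurements of short distances. The dependence on dimension in Theorem~\ref{thm:spread} is familiar from linear estimation with noisy differences \cite{BH}, and has a counterpart in group synchronization on grids \cite{AMMSS}.

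Our proofs borrow several ideas. The pilot uses the neighborhood smoothing of Zhang, Levina and Zhu \cite{ZLZ}, followed by a discrete form of John's argument that small strain forces slowly varying rotation \cite{John}. The linear inversion uses an integral representation of the kind found in proofs of Korn's inequality \cite{Resh}. Evaluating Taylor terms at independent estimates is a known method of bias reduction; see Koltchinskii and Li \cite{KL}. Theorem~\ref{thm:mle} applies the bracketing argument of Wong and Shen \cite{WS} together with a count of sign patterns. Choi and Wolfe \cite{CW} earlier studied growth functions of LPMs.

\subsection{Learnability Results}

Our main result gives the optimal rate for each loss.

\begin{theorem}\label{thm:main}
Consider a $d$-dimensional rectangular LPM with an admissible link. For $0\le p<1$, let
\[
R_n=\begin{cases} n^{p-1}, & d\ge2,\\ n^{p-1}+n^{3p-2}, & d=1.\end{cases}
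\]
\begin{enumerate}
\item[(a)] If $p<1$, a single estimator satisfies
\[
\ell_Z=O_P(R_n),\qquad \ell_D=O_P(n^{2p/d}R_n),\qquad \ell_P=O_P(n^{p-1}).
\]
\item[(b)] If $p<1$, there is $c>0$ such that, for all large $n$ and every estimator, each loss is at least $c$ times its rate in (a) with probability at least $c$. If $p=1$, the same holds with the rates $n^{2/d}$, $n^{4/d}$ and $1$.
\end{enumerate}
\end{theorem}
\begin{proof} See \S\ref{pf:upper} for (a) and \S\ref{pf:lower} for (b). \end{proof}

The order of arrival carries some information about the positions. Part (a) does not need it, and part (b) holds even for estimators that use it. Reading off the exponents gives the thresholds.

\begin{cor}\label{cor:phase}
A rectangular LPM with an admissible link has
\begin{enumerate}
\item learnable link probabilities if and only if $p<1$;
\item learnable squared distances if and only if $p<d/(d+2)$;
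\item learnable positions if and only if $p<1$ when $d\ge2$, and if and only if $p<2/3$ when $d=1$.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:main}(a) follows from a bound that is uniform over deterministic configurations. Put
\[
\cR=\frac1\rho+\frac1{\rho^2}\times\begin{cases}L,&d=1,\\ \log(2L),&d=2,\\ 1,&d\ge3.\end{cases}
\]

\begin{theorem}\label{thm:spread}
Let $K$ be admissible. Suppose either that $\rho\ge n^{\gamma}$ for a fixed $\gamma>0$, or that $K$ is real analytic on $(0,\infty)$ and $\rho\ge(\log n)^{150d}$. There is a randomized estimator $\hat Z$, using only $Y,K,d,L,\kappa$, such that for all large $n$ and every $Z\in\mathcal Z(n,L,\kappa)$,
\[
\E\,\ell_Z\le C\cR,\qquad \E\,\ell_D\le CL^2\cR,\qquad \E\|P^{\hat Z}-P^Z\|_F^2\le Cn,
\]
and
\[
\E\min_g\max_i|\hat Z_i-gZ_i|^2\le C\cR\log n .
\]
The constant $C$ depends only on $K,d,\kappa$ and, in the first case, $\gamma$.
\end{theorem}
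\begin{proof} See \S\ref{pf:spread}. \end{proof}

We can also strengthen Theorem 3 of \cite{SS} in its original generality, with no assumption of spread. Let $\lambda_d$ be the $d$th largest eigenvalue of the Gram matrix of the centered true positions, and let
\[
\beta(x)=\sup_{0<r\le x}\frac{r^2K(r)}{K'(r)^2}.
\]

\begin{theorem}\label{thm:mle}
Let $K:[0,\infty)\to[0,1]$ be nonincreasing, possibly depending on $n$, and let $Z$ be any configuration. There is $C=C(d)$ such that, with probability at least $1-e^{-n}$, every $z$ whose likelihood is at least that of $Z$ satisfies
\begin{equation}\label{hell}
\tfrac14\|P^z-P^Z\|_F^2\le\sum_{i,j}\Big(\sqrt{P^z_{ij}}-\sqrt{P^Z_{ij}}\Big)^2\le Cn\log n .
\end{equation}
If also $K$ is differentiable and all $|z_i|,|Z_i|\le G(n)$, then
\[
\ell_D(z,Z)\le \frac{C\beta(2G(n))\log n}{n},\qquad \ell_Z(z,Z)\le\frac{C\beta(2G(n))\log n}{\lambda_d}.
\]
\end{theorem}
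\begin{proof} See \S\ref{pf:mle}. \end{proof}

\begin{cor}\label{cor:gauss}
Let the $Z_i$ be independent $N(0,\Sigma)$ vectors, with $\Sigma$ any fixed nonsingular matrix. Let the link be $n^{-s}K$, where $0\le s<1$ and $K$ is any link in \eqref{links}. The maximum likelihood estimator restricted to $\max_i|z_i|\le\log n$ learns the positions, the squared distances and the link probabilities.
\end{cor}
\begin{proof} See \S\ref{pf:gauss}. \end{proof}

\section{COMPARISONS AND REMARKS}\label{sec:rem}

\subsection{Rectangular Latent Position Models}

Table~\ref{tab} compares the ranges of $p$. In the plane, the positions were known to be learnable only with more than $n^{11/6}$ edges and a suitable polynomial link. Now $n^{1+\delta}$ edges suffice, for any $\delta>0$ and any admissible link.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Target & Sufficient, by \cite[Corollary 1]{SS} & Necessary and sufficient\\ \hline
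Link probabilities & $p<d/(2d+4)$ & $p<1$\\
Squared distances & $p<d/(4q+12)$ & $p<d/(d+2)$\\
Positions, $d\ge2$ & $p<d/(4q+8)$ & $p<1$\\
Positions, $d=1$ & $p<1/(4q+8)$ & $p<2/3$\\ \hline
\end{tabular}
\caption{The middle column is for $K(r)=(a+r^2)^{-q}$ with $q>\max(d/2,1)$. The last column is for every admissible link.}\label{tab}
\end{table}

Spencer and Shalizi also show that light-tailed links can be unlearnable in the worst case over configurations. Their example has two distant clusters, so it is not spread and does not conflict with Theorem~\ref{thm:spread}.

\subsection{Exchangeable and Sparse Graphon-based Models}

Where Theorem~\ref{thm:mle} has $n\log n$, the bounds of \cite{SS} have $\alpha_n^KG(n)^2n^{3/2}$, with a factor $\alpha^K_n$ that is infinite for the logistic link. Their condition on the bunching of eigenvalues is also no longer needed. Corollary~\ref{cor:gauss} answers their question about the logistic link. It removes their requirement that the Gaussian variances be below $1/4$, and it extends their result for sparse graphon-based models from part of the range $s<1/2$ to all $s<1$.

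\subsection{Remarks}

Our pilot is defined by a search over configurations, and we make no claim about its running time. We have not shown that maximum likelihood attains the rates of Theorem~\ref{thm:main}. For given $p<1$ and $d$ the proof uses finitely many derivatives of $K$, but their number grows as $p\to1$. We do not know whether one derivative would suffice. Finally, the exponent $150d$ in Theorem~\ref{thm:spread} has not been optimized, and the exact threshold at logarithmic degrees remains open.

\appendix
\section{Proofs of Results and Supporting Lemmas}\label{app}

The constants $c,C>0$ may change from line to line, and depend only on the fixed parameters of the result being proved. We take $n$ large.

\subsection{Intermediary Results}

Call a simplex of diameter $O(r)$ \emph{fat at scale $r$} if the matrix of edge vectors from one vertex has least singular value at least $cr$.

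\begin{lemma}\label{lem:geo}
Let $\rho\to\infty$, let $V$ be spread at density $\sigma$ in a domain $\Omega$, with positions $z_j$, and let $x,y\in\Omega$. Let $r$ lie between a fixed positive constant and a fixed multiple of $L$.
\begin{enumerate}
\item[(i)] The set $\Omega\cap B(x,r)$ contains a ball of radius $cr$, and contains between $c\sigma r^d$ and $C\sigma r^d$ nodes of $V$.
\item[(ii)] It contains $d+1$ balls of radius $cr$ such that any choice of one point from each is a fat simplex at scale $r$.
\item[(iii)] For nonincreasing $F\ge0$, $\ \sum_{j\in V}F(|x-z_j|)\le C\sigma\big(F(0)+\int_0^\infty t^{d-1}F(t)\,dt\big)$.
\item[(iv)] For admissible $K$, $\ \sum_{j\in V}\big(K(|x-z_j|)-K(|y-z_j|)\big)^2\ge c\sigma\min(1,|x-y|^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Contracting $B(0,L/\kappa)$ toward $x$ gives the ball in (i). The counts follow by packing and covering with balls of radius $h\to0$ centered in $\Omega$. For (ii), take small balls around the vertices of a regular simplex inside the ball of (i). For (iii), sum over dyadic shells.

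For (iv), write $y=x+t\xi$ with $|\xi|=1$. By (i), for some constant $c_1\in(0,1)$, the set $\Omega\cap B(x,1)$ contains a ball of radius $4c_1$. It therefore contains a ball $B'$ of radius $c_1$ on which $|\langle w-x,\xi\rangle|\ge2c_1$. If $t\le c_1$ and $w\in B'$, then $|w-x|$ and $|w-y|$ lie in $[c_1,2]$, and their squares differ by at least $3c_1t$. So each node in $B'$ contributes at least $ct^2$. If $t>c_1$, each node within $c_1/4$ of $x$ contributes at least $(K(c_1/4)-K(3c_1/4))^2$.
\end{proof}

\begin{lemma}\label{lem:rect}
In a rectangular LPM, with $L=n^{p/d}$, the following hold.
\begin{enumerate}
\item[(i)] The $t_i$ form a unit-rate Poisson process. Given $t_{n+1}$, the positions $Z_1,\dots,Z_n$, listed in random order, are independent and uniform on $[-t_{n+1}^{p/d},t_{n+1}^{p/d}]^d$.
\item[(ii)] $Z_i=t_i^{p/d}\xi_i$, where the $\xi_i$ are i.i.d.\ and independent of the times. Each $\xi_i$ is uniform on $[-1,1]^d$ with probability $1-p$, and uniform on its boundary otherwise.
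\item[(iii)] For $F:\R^d\to[0,\infty)$ and either sign, $\E\sum_{i\ne j}F(Z_i\pm Z_j)\le Cn\rho\int F$.
\item[(iv)] If $p<1$, then for some $\kappa=\kappa(d)$, with probability tending to one, the nodes are spread at density $\rho$ in the cube of (i). The same is true of a subset chosen by fair coin flips.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the conditional uniformity of a Poisson process. For (ii), the map $(x,y)\mapsto(a^{p/d}x,a^{1-p}y)$ multiplies both volume and arrival time by $a$, and preserves $\xi=x/t^{p/d}$. So the image of Lebesgue measure in the coordinates $(t,\xi)$ is the product of $dt$ and a probability measure. A fraction $1-p$ of the new volume enters through the top face of the window, and the rest enters evenly through its lateral faces. This identifies the law of $\xi$. Part (iii) follows from (i) and $\E t_{n+1}^{-p}\le n^{-p}$. For (iv), use $t_{n+1}/n\to1$ and Chernoff's bound on a grid of cells with side a small multiple of $h$. Their expected counts have order $\rho^{3/4}$.
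\end{proof}

\subsection{Proof of Theorem~\ref{thm:spread}}\label{pf:spread}

Fix $Z\in\mathcal Z(n,L,\kappa)$, and set
\[
\epsilon=h^{1/3}=\rho^{-1/(12d)},\qquad M=\Big\lceil\frac{144\,d\log n}{\log\rho}\Big\rceil,\qquad \Lambda=C_0M^2\log n,
\]
where $C_0$ is a large constant. In the first case of the theorem, $M$ is bounded. In both cases,
\begin{equation}\label{params}
M=O(\log n),\qquad \epsilon^{M/4}\le n^{-3},\qquad \Lambda\epsilon^{1/4}\to0,\qquad \sqrt h\,\log n=o(\epsilon).
\end{equation}

\subsubsection{Splitting the dyads}

Give each node an independent level in $\{0,\dots,M\}$ and an independent fair sign. Levels $0$ and $1$ have probability $1/3$ each, and the others share the remaining $1/3$ equally. Let $V_l^\pm$ be the \emph{class} with level $l$ and the given sign, and let $V_l=V_l^+\cup V_l^-$. Let $\rho_l$ be $\rho$ times the probability of the class $V_l^+$. Thus $\rho_0=\rho_1=\rho/6$ and $\rho/(6M)\le\rho_l\le\rho_1$.

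Balls cut out at most $n^{d+2}$ subsets of the nodes, and $\rho_lh^d/\log n\to\infty$. By Chernoff's bound, with probability at least $1-n^{-11}$ every $V_l^\pm$ is spread at density $\rho_l$, with $2\kappa$ in place of $\kappa$. For the rest of this proof, ``spread'' refers to the constant $2\kappa$.

Assign a dyad whose ends have levels $l\le l'$ to \emph{batch} $l$ if their signs agree, and to batch $l'$ otherwise. Batch $l$ contains all dyads within $V_l$. For every node $i$, it also contains all dyads from $i$ to at least one of $V_l^+$ and $V_l^-$. We say that $i$ \emph{sees} that class.

\subsubsection{The pilot}

For a configuration $z$ and a field $v\in(\R^d)^n$, write
\[
[v]=\max_{i,j}\frac{|v_{ij}|}{1+|z_{ij}|}.
\]

\begin{lemma}\label{lem:pilot}
From the classes and batch $0$ one can construct, with probability at least $1-n^{-10}$, a configuration $z$ and a domain $\Omega$ with two properties. Every $V_l^\pm$, placed according to $z$, is spread at density $\rho_l$ in $\Omega$. For some orthogonal matrix $O$, $\ [OZ-z]\le C\sqrt h\log n$.
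\end{lemma}
\begin{proof}
\emph{Step 1: link probabilities.} Fix a node $i$, and let $U$ be a class of level $0$ that it sees. For $j\in V_0$ put
\[
\Delta_{ij}=\max_{k\in V_0\setminus\{i,j\}}\Big|\sum_{w\in U}(Y_{iw}-Y_{jw})Y_{kw}\Big|.
\]
This uses only batch $0$. For any node $j$, let $f_j=(P^Z_{jw})_{w\in U}$. Lemma~\ref{lem:geo}(iii) gives $\|f_j\|_1\le C\rho$. Since $K$ is Lipschitz, $\|f_j-f_k\|_\infty\le C|Z_{jk}|$. By Bernstein's inequality, outside an event of probability $n^{-11}$,
\[
\sum_{w\in U}Y_{jw}Y_{kw}=\langle f_j,f_k\rangle+O(\rho h)
\]
for all $j\ne k$ and both choices of $U$. Hence $\Delta_{ij}\le C\rho(|Z_{ij}|+h)$. Conversely, choose $k,k'\in V_0\setminus\{i,j\}$ within $h$ of $Z_i,Z_j$ respectively. By Lemma~\ref{lem:geo}(iv),
\[
c\rho\min(1,|Z_{ij}|^2)\le|f_i-f_j|^2=\langle f_i-f_j,f_k-f_{k'}\rangle+O(\rho h)\le2\Delta_{ij}+C\rho h .
\]
At least $m=\lceil\rho_0h^d/(2\kappa)\rceil$ nodes of $V_0$ lie within $h$ of $Z_i$. Let $T_i$ consist of the $m$ nodes of $V_0$ with the smallest $\Delta_{ij}$. They all have $\Delta_{ij}\le C\rho h$, so they all lie within $C\sqrt h$ of $Z_i$.

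Let $\hat P_{ij}$ be the average of $Y$ over $T_i\times T_j$. Apply Hoeffding's inequality and a union bound to the at most $n^{2m}$ pairs of $m$-sets. Outside an event of probability $n^{-11}$, the averages of $Y$ and of $P^Z$ over every such pair differ by at most $C\sqrt{\log n/m}\le h$. Thus
\[
\max_{i,j}|\hat P_{ij}-P^Z_{ij}|\le C_1\sqrt h
\]
for a constant $C_1$. Choose any $(z,\Omega)$ in which all classes are spread and $\max_{i,j}|\hat P_{ij}-P^z_{ij}|\le C_1\sqrt h$. The truth is one such choice.

\emph{Step 2: distances.} Put $\eta=\sqrt h$. We have $|P^z_{ij}-P^Z_{ij}|\le2C_1\eta$, and $K'<0$. So if either of $|z_{ij}|,|Z_{ij}|$ lies in a fixed compact subinterval of $(0,\infty)$, the two differ by $O(\eta)$.

If $|z_{ij}|\ge1$, then $|Z_{ij}|\ge1/2$. Cut the segment from $z_i$ to $z_j$ into pieces with lengths in $[1/2,1]$, and replace each cut point by a node within distance $h$. This is possible by convexity. The triangle inequality gives $|Z_{ij}|\le(1+C\eta)|z_{ij}|$. The same argument applies with $z$ and $Z$ exchanged. Therefore
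\begin{equation}\label{dist}
\big||z_{ij}|^2-|Z_{ij}|^2\big|\le C\eta(1+|z_{ij}|^2)
\end{equation}
whenever $|z_{ij}|$ exceeds a fixed positive constant.

We next use trilateration. In the Gram--Schmidt frame of a fat simplex, the coordinates of a point are smooth functions of the squared edge lengths and its squared distances to the vertices. Suppose the simplex has scale $r$, and these squared distances agree in $z$ and $Z$ up to $C\eta r^2$ for some set of nodes within $Cr$ of it. By scaling, one isometry then moves all these $Z_i$ to within $C\eta r$ of the $z_i$.

For a pair with $|z_{ij}|\le c_1$, apply this with a fat simplex of nodes in the ball $B'$ from the proof of Lemma~\ref{lem:geo}, taking $x=z_i$. Its vertices are at least $c_1$ from both $z_i$ and $z_j$. This extends \eqref{dist} to all pairs.

\emph{Step 3: rotations.} For each node $i$ and each $r=1,2,4,\dots$, trilateration and \eqref{dist} give an orthogonal $O_{i,r}$ with
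\[
|O_{i,r}Z_{jk}-z_{jk}|\le C\eta r\qquad\text{whenever } z_j,z_k\in B(z_i,r).
\]
Stop at the first $r\ge\operatorname{diam}\Omega$, where one matrix $O$ serves for all $i$. Testing on the edges of a fat simplex gives $\|O_{i,r}-O_{i,2r}\|\le C\eta$. Hence $\|O_{i,r}-O\|\le C\eta\log n$ for all $i$ and $r$. Taking $r$ of order $1+|z_{ij}|$ finishes the proof.
\end{proof}

From here on we condition on the classes and batch $0$, and assume the conclusion of Lemma~\ref{lem:pilot}. The other dyads keep their independent Bernoulli laws. All geometry refers to the known pair $(z,\Omega)$.

\subsubsection{Linear inversion}

Fix an orientation of each dyad $e=(i,j)$, and write $v_e=v_{ij}$. For $1\le l\le M$, let $E_l$ be the set of dyads in batch $l$ with $r_0\le|z_e|\le6$, where $r_0$ is a small constant. Define
\[
(J_lv)_e=\langle z_e,v_e\rangle,\qquad e\in E_l .
\]
A \emph{rigid field} is a map $x\mapsto b+Wx$ with $W$ skew-symmetric. We identify it with its values at the $z_i$. Each $J_l$ vanishes on rigid fields.

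\begin{lemma}\label{lem:inv}
There are a linear projection $\Pi$ onto the rigid fields and matrices $G_l=(G_l(i,e))_{i\le n,\,e\in E_l}$ with entries in $\R^d$, all determined by $(z,\Omega)$ and the classes, such that
\begin{equation}\label{inverse}
v=\Pi v+G_lJ_lv\qquad\text{for all $v$ and all }1\le l\le M.
\end{equation}
The gradient $W(v)$ of $\Pi v$ satisfies $\|W(v)\|\le C[v]$. Let $\nabla G_l$ be the matrix with rows $G_l(i,\cdot)-G_l(j,\cdot)$, indexed by the dyads with $|z_{ij}|\le6$. Then:
\begin{enumerate}
\item[(a)] the absolute row and column sums of $\nabla G_l$ are at most $\Lambda$, and its rows have Euclidean norm at most $\Lambda\rho^{-1/2}$;
\item[(b)] the rows of $G_1$ have squared norm at most $C\cR$, and those of $\nabla G_1$ at most $C/\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $l$. Call a linear function of $v$ \emph{local} near a point if it is a combination of the $(J_lv)_e$, over dyads within distance $C$ of that point, with coefficients $O(\rho_l^{-2})$. Call it \emph{$i$-local} if coefficients $O(\rho_l^{-1})$ are also allowed on dyads containing $i$. A rigid field depending on $v$ is local if its gradient and its value at the point are local.

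\emph{Step 1: fitting rigid fields.} Let $a\in\Omega$, and take the $d+1$ balls in $B(a,1)$ given by Lemma~\ref{lem:geo}(ii). Choose nodes $j_0,\dots,j_d$ of one class $V_l^\pm$, one from each ball. Let $F$ be the gradient of the affine map that interpolates $v$ at these nodes, and put
\[
\mu(x)=v_{j_0}+F^{\rm skew}(x-z_{j_0}).
\]
For small $r_0$, the edges of the simplex lie in $E_l$, and on them $(J_lv)_e=z_e^TF^{\rm sym}z_e$. By polarization, $F^{\rm sym}$ is a combination of these numbers with bounded coefficients.

Suppose that $i$ sees this class and $|z_i-a|\le5$. Whenever $|z_{ij_k}|\ge r_0$, the dyad $ij_k$ lies in $E_l$, and
\[
\langle z_{ij_k},\,v_i-\mu(z_i)\rangle=(J_lv)_{ij_k}+\langle z_{ij_k},\,F^{\rm sym}z_{j_kj_0}\rangle .
\]
The $d+1$ vectors $z_{ij_k}$ span $\R^d$ with $d$th singular value at least $c$, because their differences are the edges of a fat simplex. For small $r_0$, this stays true after we delete those shorter than $r_0$. So $v_i-\mu(z_i)$ is a combination, with bounded coefficients, of $J_lv$ on the simplex and on the dyads joining $i$ to it.

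Let $\mu_a^{l\pm}$ be the average of $\mu$ over all choices of $j_0,\dots,j_d$. Each ball holds at least $c\rho_l$ nodes of the class. Hence $v_i-\mu_a^{l\pm}(z_i)$ is $i$-local for every $i$ in $B(a,5)$ that sees $V_l^\pm$.

\emph{Step 2: comparing the fits.} The map $v\mapsto\mu_a^{l\pm}$ fixes rigid fields. Its gradient and its value at $a$ are combinations of the $v_j$, for $j$ in the class and in $B(a,1)$. The coefficients are $O(1/\rho_l)$ and have bounded absolute sum. Applying such a map to a field whose $j$th entry is $j$-local gives a local result, since each dyad has only two ends. The same holds for the map $v\mapsto\mu_a^{1+}$, because $\rho_1\ge\rho_l$.

We use this three times. Every node of $V_l^-$ sees $V_l^+$, so applying the fit $\mu_a^{l-}$ to $v-\mu_a^{l+}$ shows that $\mu_a^{l-}-\mu_a^{l+}$ is local. Thus $v_i-\mu_a^{l+}(z_i)$ is $i$-local for every $i$ in $B(a,5)$. Next put $\mu_a=\mu_a^{1+}$, which does not depend on $l$. Applying this fit to $v-\mu_a^{l+}$ shows that $\mu_a-\mu_a^{l+}$ is local, so $v_i-\mu_a(z_i)$ is $i$-local on $B(a,5)$. Finally, if $|a-b|\le4$, applying the fit at $b$ to $v-\mu_a$ shows that $\mu_b-\mu_a$ is local.

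Let $a$ run over a maximal $1$-separated subset of $\Omega$. Take a smooth partition of unity $(\varphi_a)$ on $\Omega$, with $\varphi_a$ supported in $B(a,2)$ and $|\nabla\varphi_a|\le C$. Define $\bar v=\sum_a\varphi_a\mu_a$. Then $v_i-\bar v(z_i)$ is $i$-local. For any $b$ with $\varphi_b(x)>0$, the strain
\[
\mathcal E(x):=(\nabla\bar v(x))^{\rm sym}=\sum_a\big((\mu_a(x)-\mu_b(x))\nabla\varphi_a(x)^T\big)^{\rm sym}
\]
is local near $x$. Also $\|\nabla\bar v\|\le C[v]$, since $\nabla\bar v(x)$ is a combination of nearby $v_j$ with bounded absolute coefficient sum, and vanishes on constant fields.

\emph{Step 3: integrating the strain.} Let $\theta$ be a smooth probability density supported in $B(0,L/(2\kappa))\subset\Omega$, with $|\nabla^k\theta|\le CL^{-d-k}$ for $k\le2$. Define
\[
\Pi v(x)=\int\theta(y)\big[\bar v(y)+(\nabla\bar v(y))^{\rm skew}(x-y)\big]\,dy .
\]
This is a projection onto rigid fields that does not depend on $l$, and $\|W(v)\|\le C[v]$. For $x,y\in\Omega$, convexity gives
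\[
I(x,y):=\langle x-y,\bar v(x)-\bar v(y)\rangle=\int_0^1(y-x)^T\mathcal E(x+t(y-x))(y-x)\,dt .
\]
Integration by parts in $y$ gives
\[
\bar v(x)-\Pi v(x)=\int I(x,y)\nabla\theta(y)\,dy-\int\theta(w)\mathcal E(w)(x-w)\,dw .
\]
With $w=x+t(y-x)$ and $s=1/t$, the first integral becomes
\[
\int_\Omega(w-x)^T\mathcal E(w)(w-x)\int_1^\infty\nabla\theta(x+s(w-x))\,s^d\,ds\,dw .
\]
Only $s\le CL/|w-x|$ contributes. Therefore $\bar v(x)-\Pi v(x)=\int_\Omega\Gamma(x,w)\mathcal E(w)\,dw$, for a kernel satisfying
\[
|\Gamma(x,w)|\le C|x-w|^{1-d},\qquad|\nabla_x\Gamma(x,w)|\le C|x-w|^{-d}.
\]
Insert the local expressions for $\mathcal E(w)$ and add those for $v_i-\bar v(z_i)$. This gives \eqref{inverse}. Let $b_{ie}$ be one plus the distance from $z_i$ to the nearer end of $e$. For $|z_{ij}|\le6$ we obtain
\begin{align*}
|G_l(i,e)|&\le C\rho_l^{-1}\mathbf 1\{i\in e\}+C\rho_l^{-2}b_{ie}^{1-d},\\
|G_l(i,e)-G_l(j,e)|&\le C\rho_l^{-1}\mathbf 1\{i\in e\text{ or }j\in e\}+C\rho_l^{-2}b_{ie}^{-d}.
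\end{align*}
The second line uses the gradient bound when $b_{ie}$ is large, and the first line otherwise.

Among dyads of length at most $6$, each node lies in $O(\rho)$, and $O(\rho^2)$ have an end in any unit ball. So the row and column sums of $\nabla G_l$ are $O(M+M^2\log(2L))$. Its squared row norms are $O(\rho\rho_l^{-2}+\rho^2\rho_l^{-4})$. The squared row norms of $G_1$ are at most
\[
C\rho^{-1}+C\rho^{-2}\int_1^{CL}r^{d-1}r^{2-2d}\,dr\le C\cR .
\]
These bounds give (a) and (b).
\end{proof}

We now choose the isometry used in the analysis. For a small skew-symmetric $\Xi$,
\[
e^{\Xi}OZ-z=\Xi z+(e^\Xi-I-\Xi)z+e^\Xi(OZ-z),
\]
so $W(e^\Xi OZ-z)=\Xi+O(\|\Xi\|^2+\sqrt h\log n)$. The continuous map $\Xi\mapsto\Xi-W(e^\Xi OZ-z)$ therefore sends a ball of radius $C\sqrt h\log n$ into itself. By Brouwer's theorem it has a fixed point, at which $W$ vanishes. After a translation, we obtain an isometry $g$ for which $u=gZ-z$ has $\Pi u=0$. By \eqref{params} and \eqref{inverse},
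\begin{equation}\label{gauge}
[u]\le\epsilon,\qquad u=G_lJ_lu\quad(1\le l\le M).
\end{equation}
Under our conditioning, $u$ is deterministic.

\subsubsection{Bias removal}

For $e\in E_l$, define the bounded observable
\[
s_e=\frac{|z_e|}{K'(|z_e|)}\big(Y_e-K(|z_e|)\big).
\]
We have $\E Y_e=K(|z_e+u_e|)$ and $|u_e|\le7\epsilon$. Taylor's theorem gives $|\E s_e|\le C\epsilon$ and
\begin{equation}\label{taylor}
(J_lu)_e=\E s_e+\sum_{k=2}^MB_{e,k}(u_e,\dots,u_e)+\zeta_e .
\end{equation}
Here $B_{e,k}$ is a known $k$-linear form whose $d^k$ coefficients are at most $(A/d)^k$ in absolute value, and $|\zeta_e|\le(A\epsilon)^{M+1}$. The constant $A\ge1$ does not depend on $n$. When $M$ is bounded, this follows from the smoothness of $K(|x|)$ on the shell $r_0/2\le|x|\le7$. When $K$ is analytic, it follows from Cauchy's estimates on that shell.

Consider a rooted ordered tree $\tau$ with at most $M$ vertices, none having exactly one child. Number its vertices $1,2,\dots$ in depth-first order, starting from the root. Working up from the leaves, attach to vertex $l$ an array $X_l^\tau$ on $E_l$:
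\[
X_l^\tau(e)=\begin{cases}
s_e,&\text{if $l$ is a leaf},\\
B_{e,k}\big((\nabla G_{l_1}X_{l_1}^\tau)_e,\dots,(\nabla G_{l_k}X_{l_k}^\tau)_e\big),&\text{if $l$ has children }l_1,\dots,l_k .
\end{cases}
\]
Summing over all such trees, define
\[
X=\sum_\tau X_1^\tau,\qquad\hat u=G_1X .
\]
Both are computed from the data. Within one tree, the arguments of each $B_{e,k}$ depend on disjoint sets of batches, so they are independent.

\begin{lemma}\label{lem:debias}
Let $v=\hat u-u$, and let $\|\cdot\|_\nu$ be the $L^\nu$ norm of a random variable. For $2\le\nu\le\log n$ and all $i,j$,
\[
\|v_i\|_\nu\le C\sqrt{\nu\cR},\qquad\|v_{ij}\|_2\le C\rho^{-1/2}(1+|z_{ij}|).
\]
\end{lemma}
\begin{proof}
\emph{Bias.} By independence, $\E X_1^\tau$ is given by the same recursion with $\E s$ at the leaves. We compare this with the following expansion of $J_1u$. At step $1$, apply \eqref{taylor}. At step $l=2,\dots,M$, consider each term that contains a copy of $u$ and no $\zeta$. Replace its first copy of $u$, in depth-first order, by $G_lJ_lu$, and expand $J_lu$ by \eqref{taylor}. By \eqref{gauge}, the total is unchanged. At the end, the terms containing neither $u$ nor $\zeta$ are exactly the $\E X_1^\tau$, each appearing once.

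By Lemma~\ref{lem:inv}(a), the largest entry of any term is bounded by a product. The product has a factor $\Lambda$ for each step used and $A^k$ for each $k$-linear form. It also has one factor for each terminal argument: $C\epsilon$ for $\E s$, $7\epsilon$ for $u$, and $(A\epsilon)^{M+1}$ for $\zeta$. The number of terminal arguments is $1+\sum(k-1)$, summed over the forms. We may thus take a factor $\epsilon^{1/2}$ from each terminal argument and give $\epsilon^{(k-1)/2}$ to each $k$-linear form.

After this transfer, a remaining $u$ has weight at most $1$. A step that produces $\zeta$ has weight $\Lambda A\epsilon^{1/2}(A\epsilon)^M\le\epsilon^{M/2}$. By \eqref{params}, the other outcomes of one step have total weight at most
\[
\Lambda\Big(C\epsilon^{1/2}+\sum_{k\ge2}A^k\epsilon^{(k-1)/2}\Big)\le\epsilon^{1/4}.
\]
So the terms containing $\zeta$ contribute at most $\epsilon^{M/2}\sum_{j\ge0}\epsilon^{j/4}$. The terms containing $u$ but no $\zeta$ have used all $M$ steps, and contribute at most $\epsilon^{M/4}$. Hence
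\begin{equation}\label{bias}
\max_{e\in E_1}|\E X_e-(J_1u)_e|\le2\epsilon^{M/4}\le2n^{-3}.
\end{equation}

\emph{Fluctuations.} For a real random array $Q$ indexed by dyads, put
\[
N(Q)=\max_e\|Q_e\|_\nu,\qquad S(Q)=\sup_{\sum\xi_e^2\le1}\Big\|\sum_e\xi_e(Q_e-\E Q_e)\Big\|_\nu .
\]
For a vector-valued array, take the maximum over coordinates. By Lemma~\ref{lem:inv}(a) and Schur's test, applying $\nabla G_l$ multiplies each of $N$ and $S$ by at most $\Lambda$. The entrywise product of independent arrays satisfies
\begin{equation}\label{prod}
N(Q^1\cdots Q^k)\le\prod_aN(Q^a),\qquad S(Q^1\cdots Q^k)\le\sum_aS(Q^a)\prod_{b\ne a}N(Q^b).
\end{equation}
The first inequality is immediate. For the second, write the centered product as $\sum_aT^a(Q^a-\E Q^a)$, where $T^a=\prod_{b<a}Q^b\prod_{b>a}\E Q^b$. Condition on $T^a$, and then use the triangle inequality in $L^{\nu/2}$:
\[
\Big\|\sum_e\xi_eT_e^a(Q_e^a-\E Q_e^a)\Big\|_\nu\le S(Q^a)\Big\|\sum_e\xi_e^2(T_e^a)^2\Big\|_{\nu/2}^{1/2}\le S(Q^a)N(T^a).
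\]

The $s_e$ are independent and bounded, so $S(s)\le C\sqrt\nu$. The row bounds in Lemma~\ref{lem:inv}(a) then give
\[
N(\nabla G_ls)\le C\Lambda\big(\epsilon+\sqrt{\nu/\rho}\big)\le C\Lambda\epsilon .
\]
Apply \eqref{prod} at each internal vertex. For a tree with $b$ vertices and $m\ge2$ leaves, induction gives
\[
N(X_1^\tau)\le(CA\Lambda)^b\epsilon^m,\qquad S(X_1^\tau)\le m\sqrt\nu\,(CA\Lambda)^b\epsilon^{m-1}.
\]
Here $b\le2m-1$, and there are at most $16^m$ such trees. The only tree with one leaf contributes $s$ itself. Since $\Lambda^3\epsilon\to0$,
\begin{equation}\label{fluct}
S(X)\le C\sqrt\nu+\sqrt\nu\sum_{m\ge2}m\,16^m(CA\Lambda)^{2m-1}\epsilon^{m-1}\le C\sqrt\nu .
\end{equation}

Finally, $v=G_1(X-\E X)+G_1(\E X-J_1u)$, and \eqref{bias} bounds the Euclidean norm of $\E X-J_1u$ by $2n^{-2}$. Lemma~\ref{lem:inv}(b) and \eqref{fluct} give the bound on $v_i$, and the bound on $v_{ij}$ for $|z_{ij}|\le6$. For other pairs, sum along a chain of nodes that follows the segment from $z_i$ to $z_j$.
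\end{proof}

\subsubsection{Completing the proof}

Define a norm on fields by
\[
\|v\|_*^2=\frac{\sum_i|v_i|^2}{n\cR}+\frac{\max_i|v_i|^2}{\cR\log n}+\frac1n\sum_{i,j}\frac{|v_{ij}|^2}{(1+|z_{ij}|)^{2d+2}} .
\]
Lemma~\ref{lem:debias} gives $\E\|\hat u-u\|_*^2\le C$. For the second term we take $\nu=\log n$. For the third we use $\sum_j(1+|z_{ij}|)^{-2d}\le C\rho$.

Let $\tilde u$ be a point nearest to $\hat u$, in this norm, in the closed set $\{v:[v]\le\epsilon\}$. Our estimator is
\[
\hat Z=z+\tilde u .
\]
The set contains $u$, so $w=\hat Z-gZ=\tilde u-u$ satisfies $\|w\|_*\le2\|\hat u-u\|_*$. This proves both bounds on the positions. Both $|\hat Z_{ij}|$ and $|Z_{ij}|$ are within $\epsilon(1+|z_{ij}|)$ of $|z_{ij}|$. With \eqref{adm}, this gives
\[
|D^{\hat Z}_{ij}-D^Z_{ij}|\le CL|w_{ij}|,\qquad|P^{\hat Z}_{ij}-P^Z_{ij}|\le C(1+|z_{ij}|)^{-d-1}|w_{ij}|,
\]
and the other two bounds follow.

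It remains to remove the conditioning. If the search for a pilot fails, set $\hat Z=0$. In every case $\hat Z$ has diameter $O(L)$, so all four losses are $O(n^4)$. The exceptional event of Lemma~\ref{lem:pilot} contributes $O(n^{-6})$ to their expectations, which is negligible because $\cR\ge1/n$. \qed

\subsection{Other Learnability Proofs}

\subsubsection{Proof of Theorem~\ref{thm:main}(a)}\label{pf:upper}

By Lemma~\ref{lem:rect}(iv), $Z\in\mathcal Z(n,n^{p/d},\kappa)$ with probability tending to one. Apply Theorem~\ref{thm:spread} conditionally on $Z$, with $\rho=n^{1-p}$. Then $\cR$ has the order of $R_n$, and Markov's inequality gives the claim. Randomization can be avoided. Some fixed assignment of classes does at least as well as a random one for the expected sum of the three losses, each divided by its rate, on the event that $Z$ is spread. \qed

\subsubsection{Proof of Theorem~\ref{thm:mle}}\label{pf:mle}

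The \emph{record} of $z$ is the list of integers $k_{ij}=\lfloor n^2P^z_{ij}\rfloor$, $i<j$. Since $K$ is monotone, the record is determined by the signs of at most $n^4$ polynomials of the form $|z_{ij}|^2-t$. We use Warren's bound in the form that allows zeros \cite{Warren,PR}: $m\ge k$ quadratic polynomials in $k$ real variables have at most $(Cm/k)^k$ sign patterns in $\{-,0,+\}^m$. With $k=nd$, there are at most $e^{Cn\log n}$ records.

Fix a record, and put $a_{ij}=(k_{ij}+1)/n^2$ and $b_{ij}=1-k_{ij}/n^2$. Every $z$ with this record has likelihood at most $\prod_{i<j}a_{ij}^{Y_{ij}}b_{ij}^{1-Y_{ij}}$. Apply Markov's inequality to the square root of the ratio of this product to the likelihood of $Z$. With $P=P^Z$, the ratio is at least one with probability at most
\[
\prod_{i<j}\Big(\sqrt{a_{ij}P_{ij}}+\sqrt{b_{ij}(1-P_{ij})}\Big)\le\exp\Big(\frac14-\frac12\sum_{i<j}\big(\sqrt{a_{ij}}-\sqrt{P_{ij}}\big)^2\Big),
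\]
where we used $a_{ij}+b_{ij}=1+n^{-2}$. A union bound excludes all records for which the last sum exceeds a large multiple of $n\log n$. Since $(\sqrt{a_{ij}}-\sqrt{P^z_{ij}})^2\le n^{-2}$, we obtain \eqref{hell}.

The derivative of $t\mapsto K(\sqrt t)^{1/2}$ has absolute value at least $1/(4\sqrt{\beta(x)})$ on $(0,x^2]$. The mean value theorem gives the bound on $\ell_D$. For the positions we use \cite[Lemma 5.4]{Tu}: for $n\times d$ matrices $U,V$, with $\sigma_d(V)$ the least singular value of $V$,
\[
\min_{O\text{ orthogonal}}\|U-VO\|_F^2\le\frac{\|UU^T-VV^T\|_F^2}{2(\sqrt2-1)\sigma_d(V)^2}.
\]
The centered Gram matrix of $z$ is $-\frac12\mathcal CD^z\mathcal C$, where $\mathcal C=I-n^{-1}\mathbf 1\mathbf 1^T$ is an orthogonal projection. Hence
\begin{equation}\label{procr}
\ell_Z(z,Z)\le n\,\ell_D(z,Z)/\lambda_d ,
\end{equation}
which completes the proof. \qed

\subsubsection{Proof of Corollary~\ref{cor:gauss}}\label{pf:gauss}

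With probability tending to one, $\max_i|Z_i|\le\log n$ and $\lambda_d\ge cn$. Then \eqref{hell} applies to the restricted estimator $z$. Since $e(n)=n^{2-s}$, we get $\ell_P=O_P(n^{s-1}\log n)$.

Each $K$ in \eqref{links} has $\beta(x)\le Ce^{Cx^2}$. Take $x=(\log n)^{1/3}$, so that $\beta(x)\le n^{o(1)}$. If $D^Z_{ij}\le x^2-1$, monotonicity and the derivative bound above give
\[
\min\big(1,|D^z_{ij}-D^Z_{ij}|^2\big)\le16\,n^s\beta(x)\Big(\sqrt{P^z_{ij}}-\sqrt{P^Z_{ij}}\Big)^2 .
\]
The other pairs form a fraction $O_P(e^{-cx^2})$ of all pairs, and every squared distance is at most $4\log^2n$. Therefore
\[
\ell_D=O_P\big((\log n)^4\,(n^{s-1+o(1)}+e^{-cx^2})\big)=o_P(1).
\]
By \eqref{procr}, $\ell_Z=o_P(1)$ as well. \qed

\subsection{Negative Learnability Results: Proof of Theorem~\ref{thm:main}(b)}\label{pf:lower}

The square root of each loss $\ell$ is a pseudometric on configurations. Suppose $Z'$ is coupled to $(Y,Z)$ so that the laws of $(Y,Z')$ and $(Y,Z)$ are within $\omega$ in total variation. By the triangle inequality, every estimator satisfies, for all $x>0$,
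\begin{equation}\label{two}
2\,\PP\big(\ell(\hat Z,Z)\ge x/4\big)+\omega\ \ge\ \PP\big(\ell(Z',Z)\ge x\big).
\end{equation}
Two configurations of diameter $O(L)$ satisfy $\ell_D\le CL^2\ell_Z$. Both of our couplings have such diameters with probability tending to one. So it is enough to separate $Z$ from $Z'$ in $\ell_D$ and $\ell_P$.

Put $\psi(x)=K(|x|)^{1/2}$. By \eqref{adm}, both $\int\psi^2$ and $\int(1+|x|^2)|\nabla\psi|^2$ are finite. Because $K\le K(0)<1$, Bernoulli laws with means $\psi(x)^2$ and $\psi(y)^2$ have squared Hellinger distance at most $C(\psi(x)-\psi(y))^2$. Their Hellinger affinity is at least $1-K(0)$, and hence at least $\exp(-C(\psi(x)-\psi(y))^2)$.

\subsubsection{Moving single nodes}

Declare each node an \emph{anchor} by an independent fair coin. Some of the other nodes, called \emph{free}, receive an alternative position $Z_i^*$.
\begin{itemize}
\item If $p<1$, let $\delta=\rho^{-1/2}$. A non-anchor is free if $\xi_i$ lies in the interior of the cube and the first coordinate of $Z_i$ lies in an interval $[2k\delta,(2k+2)\delta)\subset[-t_i^{p/d},t_i^{p/d}]$, with $k$ an integer. To get $Z_i^*$, move that coordinate by $\pm\delta$ into the other half of the interval.
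\item If $p=1$, let $\delta=L$. Every non-anchor is free, and $Z_i^*=-Z_i$.
\end{itemize}
Let $\mathcal F$ record the arrival times, the sets of anchors and free nodes, the positions of all nodes that are not free, and the unordered pairs $\{Z_i,Z_i^*\}$. By Lemma~\ref{lem:rect}(ii), given $\mathcal F$ the free nodes choose between their two positions by independent fair coins.

Let $I$ be the $\mathcal F$-measurable set of free nodes $i$ for which
\[
\sum_{j\text{ anchor}}\big(K(|Z_i-Z_j|)-K(|Z_i^*-Z_j|)\big)^2\ge c,\qquad
\sum_{j\text{ anchor}}\big(|Z_i-Z_j|^2-|Z_i^*-Z_j|^2\big)^2\ge cnL^2\delta^2 .
\]
We claim that $\E|I|\ge cn$ for small $c$. With probability tending to one, there are at least $n/3$ anchors, and their empirical covariance has least eigenvalue at least $cL^2$. The second sum is then at least $cnL^2|Z_i-Z_i^*|^2$. If $p<1$, with probability tending to one a positive fraction of the nodes is free, and the first sum is at least $c\rho\delta^2=c$ by Lemmas~\ref{lem:geo}(iv) and~\ref{lem:rect}(iv). If $p=1$, Lemma~\ref{lem:rect}(i) shows that, in expectation, a positive fraction of the nodes are free, have $|Z_i|\ge L/4$, and have an anchor within distance one. That anchor contributes at least $(K(1)-K(L/2-1))^2\ge c$ to the first sum. This proves the claim.

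For a free node, let $a_i=\sum_{j\ne i}(\psi(Z_i-Z_j)-\psi(Z_i^*-Z_j))^2$. Lemma~\ref{lem:rect}(iii) gives $\E\sum_ia_i\le Cn$. For $p<1$ this uses $\int(\psi(x+y)-\psi(x))^2dx\le|y|^2\int|\nabla\psi|^2$. For $p=1$ it uses $\int\psi^2<\infty$ and $\rho=1$.

Draw $Z'$ from the conditional law of $Z$ given $(Y,\mathcal F)$, conditionally independently of $Z$. Then $\omega=0$. We may regard $Z_i'$ as a guess of $Z_i$ made from $(Y,\mathcal F)$. Even when all other positions are revealed, guessing $Z_i$ means testing between two equally likely laws with affinity at least $e^{-Ca_i}$. The error probability of such a test is at least a quarter of the squared affinity. By Jensen's inequality,
\[
\E\,\#\{i\in I:Z_i'\ne Z_i\}\ \ge\ \frac14\,\E\sum_{i\in I}e^{-Ca_i}\ \ge\ \frac{\E|I|}4\exp\Big(-\frac{Cn}{\E|I|}\Big)\ \ge\ cn .
\]
The count is at most $n$, so it exceeds $cn$ with probability at least $c$, after decreasing $c$. The anchors have the same positions in $Z$ and $Z'$. On this event, the definition of $I$ therefore gives
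\[
\ell_P(Z',Z)\ge c/\rho,\qquad\ell_D(Z',Z)\ge cL^2\delta^2 .
\]
With \eqref{two}, this proves all the lower bounds except for the term $n^{3p-2}$ in dimension one.

\subsubsection{Stretching the line}

That term matters only when $d=1$ and $1/2<p<1$. Put $Z'=\lambda Z$, where $\lambda=1+c_0(n\rho)^{-1/2}$ and $c_0$ is a small constant.

By Lemma~\ref{lem:rect}(ii), $\lambda Z$ arises from multiplying the $n$ independent exponential gaps between arrival times by $\lambda^{1/p}$. So the Kullback--Leibler divergence between the laws of $\lambda Z$ and $Z$ is $O(n(\lambda-1)^2)=O(1/\rho)$, which tends to zero. Next, by Cauchy--Schwarz,
\[
\int(\psi(\lambda x)-\psi(x))^2dx\le C(\lambda-1)^2\int x^2\psi'(x)^2dx .
\]
By Lemma~\ref{lem:rect}(iii), the graph laws generated by $Z$ and by $\lambda Z$ have expected squared Hellinger distance at most $Cn\rho(\lambda-1)^2=Cc_0^2$. Together, these two comparisons give $\omega\le Cc_0+o(1)\le1/2$.

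With probability tending to one, a positive fraction of the pairs have $|Z_{ij}|\ge L/2$. Then
\[
\ell_D(\lambda Z,Z)\ge c(\lambda-1)^2L^4=c\,c_0^2L^2\,n^{3p-2}.
\]
Now \eqref{two} gives the remaining lower bounds for $\ell_D$ and $\ell_Z$. \qed

\end{document}
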